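# Complete Dichotomies for Subset Odd and Even Cycle Transversal on $H$-Free Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that Weighted Subset Odd Cycle Transversal on $H$-free graphs is polynomial-time solvable if $H$ is an induced subgraph of $2P_1+P_4$, and NP-complete otherwise. The unweighted problem is polynomial-time solvable if $H$ is an induced subgraph of some $sP_1+P_4$, and NP-complete otherwise. This settles all cases left open by Brettell, Johnson and Paulusma and by Brettell, Johnson, Paesani and Paulusma. We prove the same two dichotomies for Subset Even Cycle Transversal.

The algorithms come from one reduction, from the weighted problems on $(sP_1+P_4)$-free graphs to Weighted Vertex Cover on $s$-partite graphs. For $s\ge3$, where the weighted problems are NP-hard, the reduction gives a $(2-2/s)$-approximation. This ratio is optimal under the Unique Games Conjecture.

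## 1. Introduction

An instance $(G,T,w)$ consists of an $n$-vertex graph $G=(V,E)$, a set $T\subseteq V$ of *terminals*, and weights $w\colon V\to\mathbb Q_{\ge0}$. We consider three *modes*: **odd**, **even** and **all**. A cycle is *forbidden* if it contains a terminal and its length is odd, even or arbitrary, respectively. A *transversal* is a vertex set meeting every forbidden cycle.

The task is to find a transversal of minimum weight, and we denote this weight by $\mathrm{OPT}$. The three modes give Weighted Subset Odd Cycle Transversal, Weighted Subset Even Cycle Transversal and Weighted Subset Feedback Vertex Set. The unweighted problems have $w\equiv1$. Statements of NP-completeness refer to the decision versions.

We write $H\subseteq_i G$ if $H$ is an induced subgraph of $G$. Otherwise $G$ is *$H$-free*. The graph $sP_1+P_4$ consists of a four-vertex path and $s$ isolated vertices. The independence number is denoted by $\alpha$.

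### 1.1 Best previous results

**Odd cycles.** Brettell, Johnson and Paulusma [1] classified the weighted problem on $H$-free graphs for all
$$H\notin\{2P_1+P_3,\ P_1+P_4,\ 2P_1+P_4\}.$$
For such $H$, it is polynomial-time solvable if $H$ is an induced subgraph of $3P_1+P_2$, $P_1+P_3$ or $P_4$, and NP-complete otherwise. Brettell, Johnson, Paesani and Paulusma [2] classified the unweighted problem except for $H=sP_1+P_4$ with $s\ge1$. The missing cases are posed in [2, Open Problems 1 and 3] and again in [3].

**All cycles.** Papadopoulos and Tzimas [4] showed that the weighted problem is polynomial-time solvable on $4P_1$-free graphs and NP-complete on $5P_1$-free graphs. After further progress in [1, 2], Paesani, Paulusma and Rzążewski [3] completed both the weighted and the unweighted classification. They noted that the classifications for odd cycles need not coincide with theirs.

**Even cycles.** Classifying the subset problem is proposed as a research direction in [1].

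**The case $T=V$.** Weighted Odd Cycle Transversal is polynomial-time solvable on $P_5$-free graphs [5] and on $(sP_1+P_5)$-free graphs [6]. Galby, de Lima, Munaro and Nikabadi [7] recently obtained a dichotomy between quasi-polynomial and NP-hard cases. Even Cycle Transversal is polynomial-time solvable on $(sP_1+P_5)$-free graphs [8]. These results do not cover the subset problems, which are already NP-hard on split graphs.

### 1.2 New results

All theorems below hold in each of the three modes.

**Theorem 1 (dichotomies).** *Let $H$ be a graph. On $H$-free graphs:*

*(a) the weighted problem is polynomial-time solvable if $H\subseteq_i 2P_1+P_4$, and NP-complete otherwise;*

*(b) the unweighted problem is polynomial-time solvable if $H\subseteq_i sP_1+P_4$ for some $s$, and NP-complete otherwise.*

Theorem 1 is new for odd and even cycles. In mode **all** it is the result of [3].

Call an approximation ratio *VC-hard* if achieving it in polynomial time would give a polynomial-time approximation for Vertex Cover with a constant ratio below $2$. Under the Unique Games Conjecture, achieving such a ratio is NP-hard [9]. A recent preprint [10] announces this NP-hardness without the conjecture. Our proofs do not use it.

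**Theorem 2 (approximation threshold).** *Let $H$ be a linear forest (a disjoint union of paths) with $H\not\subseteq_i 2P_1+P_4$.*

*(a) If $H$ is $2P_2$-free, then $s=\alpha(H)-2\ge3$, and the weighted problem on $H$-free graphs has a polynomial-time $(2-2/s)$-approximation. Every smaller constant ratio is VC-hard.*

*(b) Otherwise, every constant ratio below $2$ is VC-hard on $H$-free graphs, even without weights.*

Throughout, $n^{O(s)}$ suppresses a factor depending only on $s$ and a factor polynomial in the encoding length of the weights.

**Theorem 3 (dependence on the weights).** *Let $s\ge2$. If all weights are positive and $\rho=w_{\max}/w_{\min}$, then the weighted problem on $(sP_1+P_4)$-free graphs can be solved in time $2^{3s\rho}n^{O(s)}$.*

*Under the Exponential Time Hypothesis (ETH), there is no $2^{o(\rho)}n^{O(1)}$-time algorithm for $s=3$, and no $f(s)n^{o(s)}$-time algorithm for $\rho=1$ and computable $f$.*

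In particular, for fixed $s$ the problem is polynomial-time solvable when $\rho=O(\log n)$. To our knowledge, the approximation threshold and the algorithm for weights of bounded ratio are new in all three modes.

The algorithms follow from the next theorem. Let $\tau_w(\Gamma)$ denote the minimum weight of a vertex cover of $\Gamma$.

**Theorem 4 (reduction).** *Let $s\ge2$ and let $G$ be $(sP_1+P_4)$-free. In time $n^{O(s)}$ one can compute a list of pairs $(S_0,\Gamma)$, where $S_0\subseteq V$ and $\Gamma$ is a subgraph of $G-S_0$ given with a proper $s$-colouring. At least one pair satisfies:*

*(i) $S_0\cup U$ is a transversal for every vertex cover $U$ of $\Gamma$;*

*(ii) $w(S_0)+\tau_w(\Gamma)=\mathrm{OPT}$;*

*(iii) $\Gamma$ is bipartite, or $\tau_w(\Gamma)\le 3s\,w_{\max}$.*

### 1.3 Method

Let $F$ be the graph left by an optimal transversal. Either $F$ lies in one of polynomially many subgraphs that are cographs apart from $O(s)$ vertices, or its block structure can be described by $O(s)$ vertices. In the second case we guess this description. Every other vertex then has at most one possible role in the solution, and the remaining constraints are pairwise conflicts. After simplifying certain modules, the conflict graph is $s$-partite.

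Several ingredients have precedents. Guessing a few vertices to reach a near-cograph is used in [3]. The block structure of a solution is exploited in [8], and reductions to minimum cut appear in [1, 4]. Small dominating sets and modules are familiar from algorithms for $P_5$-free graphs such as [5]. Our lower bounds are adaptations of known reductions.

## 2. Preliminaries

Two disjoint vertex sets are *complete* (*anticomplete*) to each other if all (no) edges between them are present. We write $N_F[X]$ for the closed neighbourhood of $X$ in $F$. Neighbourhoods without a subscript are taken in $G$.

A *cograph* is a $P_4$-free graph. A connected cograph with at least two vertices can be partitioned into two nonempty sets that are complete to each other. A maximum-weight independent set of a cograph can be found in polynomial time.

We use two published algorithms.

**Fact A (Courcelle, Makowsky and Rotics [11]).** *Fix $k$ and an $\mathrm{MSO}_1$ formula $\varphi(X)$ on graphs with a distinguished vertex set. Given a clique-width expression with $k$ labels, a maximum-weight set $X$ satisfying $\varphi$ can be found with a linear number of operations.*

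This applies to a graph that becomes a cograph after deleting a given set $Z$ of bounded size. Take a two-label expression for the cograph. Refine the labels by neighbourhood in $Z$ and by membership in the distinguished set. Then add the vertices of $Z$ with private labels.

**Fact B (Hochbaum [12]).** *For $s\ge2$, given a weighted graph $\Gamma$ with a proper $s$-colouring, one can find in polynomial time a vertex cover of weight at most $(2-2/s)\tau_w(\Gamma)$.* For $s=2$ this is the classical exact algorithm for bipartite graphs.

A *2-connected* graph has at least three vertices. A *block* is a maximal 2-connected subgraph, a bridge with its ends, or an isolated vertex. Blocks are induced subgraphs, and every cycle lies in a block. The bipartite incidence graph between vertices and blocks is a forest.

A vertex that is not a cut vertex lies in exactly one block, and this block contains all its neighbours. Hence:

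> $(\ast)$ If $Z$ contains all cut vertices of $F$, then for each component $C$ of $F-Z$ there is a unique block $B(C)$ of $F$ containing $N_F[V(C)]$.

An induced subgraph of $G$ is *feasible* if it has no forbidden cycle. Minimum-weight transversals are the complements of maximum-weight feasible subgraphs.

**Lemma 5.** *Let $t$ be a terminal of a 2-connected graph $B$.*

- *In mode **odd**, $t$ lies on no forbidden cycle of $B$ if and only if $B$ is bipartite.*
- *In mode **even**, $t$ lies on no forbidden cycle of $B$ if and only if $B-t$ is bipartite and $t$ has exactly two neighbours in $B$, one on each side of $B-t$.*
- *In mode **all**, $t$ lies on a forbidden cycle of $B$.*

*Proof.* Suppose that $B-t$ contains an odd cycle $K$. By Menger's theorem there are two paths from $t$ to $K$ that share only $t$ and meet $K$ only in their last vertices. The two arcs of $K$ between these vertices have different parities. So $t$ lies on cycles of both parities.

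Now suppose that $B-t$ is bipartite. It is connected, and $t$ has at least two neighbours. For any two neighbours $x,y$ of $t$, some cycle contains the path $xty$. Such a cycle is odd exactly when $x$ and $y$ lie on different sides of $B-t$. All three statements follow. ∎

Lemma 5 has three consequences.

1. Feasibility can be tested in polynomial time by inspecting the blocks. In particular, the decision problems are in NP.
2. The property "$G[X]$ is feasible" is expressible in $\mathrm{MSO}_1$. Quantify over all subsets of $X$ that induce 2-connected graphs and over the terminals in them, and impose the condition of the lemma.
3. A feasible graph consisting only of terminals is 3-colourable. Indeed, each block becomes bipartite after deleting one vertex, and colourings of blocks can be combined.

In Sections 3 and 4 we fix a mode, an integer $s\ge2$, and an instance $(G,T,w)$ in which $G$ is $(sP_1+P_4)$-free.

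## 3. Two kinds of solutions

For a nonempty connected induced subgraph $C$ and an arbitrary induced subgraph $F$ of $G$, define
$$a(C)=\min\{s,\alpha(C)\},\qquad \mu(F)=\sum_{C\text{ a component of }F}a(C).$$
Call $F$ *spread* if there is a set $Z\subseteq V(F)$ with $|Z|\le50s$ and $\mu(F-Z)\ge5s$. We do not optimise the constants.

**Lemma 6.** *In time $n^{O(s)}$ one can find a feasible subgraph whose weight is at least that of every feasible spread subgraph.*

*Proof.* For an independent set $I$ of size $5s$, put
$$U(I)=\{v\in V: |N[v]\cap I|\le s\}.$$
Then $G[U(I)]$ is a cograph. Indeed, the closed neighbourhood of an induced $P_4$ in $U(I)$ would contain at most $4s$ vertices of $I$. Any $s$ of the remaining vertices of $I$ would complete an induced $sP_1+P_4$.

For every such $I$ and every $Z\subseteq V$ with $|Z|\le50s$, use Fact A to find a maximum-weight feasible subgraph of $G[Z\cup U(I)]$. Return the best one, or the empty graph if no $I$ exists.

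Let $F$ be feasible and spread, as witnessed by $Z$. Then $F-Z$ has an independent set $I$ of size $5s$ with at most $s$ vertices in each component. For $v\in V(F)\setminus Z$, the set $N[v]\cap I$ lies in the component of $F-Z$ containing $v$. Hence $V(F)\subseteq Z\cup U(I)$, and the returned subgraph weighs at least as much as $F$. ∎

**Lemma 7.** *Every nonempty connected induced subgraph $C$ of $G$ has a connected dominating set of size at most $4a(C)$. Every induced subgraph $F$ has at most $4\mu(F)$ cut vertices.*

*Proof.* If $C$ is a cograph, then one vertex or two adjacent vertices dominate it.

Otherwise, start with the vertex set $D$ of an induced four-vertex path $P$ in $C$. While $D$ does not dominate $C$, choose a vertex $x$ at distance two from $D$ in $C$. Add to $D$ both $x$ and the middle vertex of a shortest path from $x$ to $D$. This keeps $D$ connected.

Suppose the process takes $k$ steps. The $k$ chosen vertices $x$ form an independent set anticomplete to $P$. Thus $k\le s-1$ and $k\le\alpha(C)-2$, so $k\le a(C)-1$. It follows that $|D|=4+2k\le4a(C)$.

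A connected dominating set contains every cut vertex $c$ of $C$. Otherwise it would lie in one component of $C-c$ and fail to dominate the others. Summing over the components of $F$ proves the second statement. ∎

**Lemma 8.** *Let $F$ be feasible and not spread. There is a set $Z\subseteq V(F)$ such that:*

- *$|Z|\le50s$ and $\mu(F-Z)<5s$;*
- *$Z$ contains all cut vertices of $F$;*
- *in modes **even** and **all**, $Z$ contains $N_F[T\cap V(F)]$.*

*Proof.* Since $F$ is not spread, $\mu(F)<5s$. By Lemma 7, the set $Z_1$ of cut vertices of $F$ has size less than $20s$. Hence also $\mu(F-Z_1)<5s$. In mode **odd**, take $Z=Z_1$.

In the other modes, take $Z=Z_1\cup N_F[T\cap V(F)]$. Let $C$ be a component of $F-Z_1$, let $B=B(C)$, and put $M=Z\cap V(C)$. We claim that $|M|\le6a(C)$.

By $(\ast)$, we have $M\subseteq N_B[T\cap V(B)]$. So the claim is clear if $B$ has no terminal or has at most two vertices.

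Otherwise, by Lemma 5, the mode is **even** and $B$ is not bipartite. Let $K$ be a shortest odd cycle of $B$, which is necessarily induced. For each terminal $t$ of $B$, the graph $B-t$ is bipartite and $t$ has degree two in $B$. So $K$ contains $t$ and both its neighbours in $B$. Therefore $M\subseteq V(K)$.

An induced cycle with at least $2s+5$ vertices contains an induced $sP_1+P_4$, so $|M|\le2s+4\le6s$. Also $G[M]$ is 3-colourable, so $|M|\le3\alpha(C)$. This proves the claim.

Consequently $|Z|\le|Z_1|+6\mu(F-Z_1)<50s$. As $F$ is not spread, $\mu(F-Z)<5s$. ∎

## 4. The reduction to vertex cover

### 4.1 Schemes and the algorithm

A *scheme* consists of:

- a set $Z\subseteq V$ with $|Z|\le50s$;
- an index set $J=\{1,\dots,m\}$ with $m\le10s$, and an involution $j\mapsto\bar j$ of $J$;
- pairwise disjoint, possibly empty sets $D_j\subseteq V\setminus Z$ for $j\in J$, whose union $D$ has size at most $30s$;
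- sets $A_j\subseteq Z$ for $j\in J$.

There are $n^{O(s)}$ schemes.

An index $j$ is *free* if $\bar j=j$, and *stable* otherwise. A free index will represent a terminal-free piece of the solution with arbitrary internal edges. A pair $\{j,\bar j\}$ of stable indices will represent the two sides of a bipartite piece.

Given a scheme, let $V_j$ be the set of vertices $v\in V\setminus(Z\cup D)$ such that:

- **(C1)** $\emptyset\ne N(v)\cap D\subseteq D_{\bar j}$;
- **(C2)** $N(v)\cap Z\subseteq A_j$;
- **(C3)** if $v\in T$, then the mode is **odd** and $j$ is stable;
- **(C4)** if $j$ is stable, then $|D_j|\ge s$.

Condition (C4) says that $V_j=\emptyset$ whenever $j$ is stable and $|D_j|<s$. By (C1), the sets $V_j$ are pairwise disjoint.

The *conflict graph* $\Delta$ has vertex set $\bigcup_jV_j$. Vertices $u\in V_j$ and $v\in V_k$ are adjacent in $\Delta$ exactly when
$$uv\in E\quad\text{and}\quad k\ne\bar j.$$

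**The algorithm.** Output the pairs $(T,\emptyset)$ and $(V\setminus V(F_0),\emptyset)$, where $F_0$ is given by Lemma 6 and $\emptyset$ denotes the empty graph. Then process every scheme as follows.

1. Discard the scheme if $G[V_j]$ is not a cograph for some stable $j$.
2. For stable $j$, let $W_j$ be a maximum-weight independent set of $G[V_j]$. For free $j$, let $W_j=V_j$. Put
$$\Gamma=\Delta\Big[\bigcup_jW_j\Big],\qquad S_0=V\setminus\big(Z\cup D\cup V(\Gamma)\big).$$
Each set $W_j\cup W_{\bar j}$ is independent in $\Gamma$.
3. If $\Gamma$ is bipartite, output $(S_0,\Gamma)$ with a 2-colouring. Otherwise, if at most $s$ of the sets $W_j$ are nonempty, output $(S_0,\Gamma)$ with these sets as colour classes. Otherwise discard the scheme.

The running time is $n^{O(s)}$.

Let $F$ be a maximum-weight feasible subgraph. If $F$ has no terminal, then $T$ is an optimal transversal, and the first pair satisfies (i)–(iii). If $F$ is spread, the second pair does. **So assume that $F$ contains a terminal and is not spread.** We construct a scheme that is not discarded and whose pair satisfies (i)–(iii).

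### 4.2 The scheme of an optimal solution

Take $Z$ from Lemma 8. Treat each component $C$ of $F-Z$ as follows.

- If $B(C)$ has no terminal, create a free index $j$. Put $X_j=V(C)$ and $B_j=B(C)$.
- If $B(C)$ has a terminal, create two stable indices $j,\bar j$. Let $X_j,X_{\bar j}$ be the two sides of $C$, one of which is empty if $C$ is a single vertex. Put $B_j=B_{\bar j}=B(C)$.

In the second case $C$ is indeed bipartite. This is trivial if $B(C)$ has at most two vertices. Otherwise it follows from Lemma 5, using in mode **even** that the terminals of $F$ lie in $Z$.

Since $F-Z$ has fewer than $5s$ components, there are at most $10s$ indices.

Form $D$ by taking a dominating set of size at most $4a(C)$ in each component $C$ (Lemma 7), together with $\min\{s,|X_j|\}$ vertices of $X_j$ for each stable $j$. Each component contributes at most $6a(C)$ vertices, so $|D|<30s$. Finally, put
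$$D_j=D\cap X_j,\qquad A_j=\{z\in Z: z\text{ has a neighbour in }X_j\}.$$
This defines a scheme, which we fix for the rest of the section. It has the following properties.

- **(S1)** Every edge of $F-Z$ joins $X_j$ to $X_{\bar j}$ for some $j$.
- **(S2)** $N_F[X_j]\subseteq V(B_j)$. In particular, $A_j\subseteq V(B_j)$.
- **(S3)** If $j$ is stable and $|D_j|<s$, then $D_j=X_j$.
- **(S4)** $X_j\setminus D_j\subseteq V_j$ for every $j$, and $Y^*=V(F)\setminus(Z\cup D)$ is independent in $\Delta$.

The first three are immediate from the construction and $(\ast)$. For (S4), let $v\in X_j\setminus D_j$. Condition (C1) follows from domination and (S1), and (C2) holds by definition. Condition (C3) follows from the definition of free indices and Lemma 8, and (C4) follows from (S3). Independence of $Y^*$ then follows from (S1).

### 4.3 Every conflict-free choice is feasible

**Lemma 9.** *If $Y$ is independent in $\Delta$, then $F'=G[Z\cup D\cup Y]$ is feasible.*

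*Proof.* Put $X'_j=D_j\cup(Y\cap V_j)$. These sets partition $V(F')\setminus Z$, and they satisfy:

(a) Every edge of $F'-Z$ joins $X'_j$ to $X'_{\bar j}$ for some $j$.

(b) Every neighbour of $X'_j$ in $Z$ belongs to $A_j$.

(c) If $X'_j$ contains a terminal, then the mode is **odd** and $j$ is stable.

For (a), use (S1) for edges inside $D$, (C1) for edges between $D$ and $Y$, and independence in $\Delta$ for edges inside $Y$. Statements (b) and (c) hold for $D_j$ by construction, and for $Y\cap V_j$ by (C2) and (C3).

For each block $B$ of $F$, define
$$B'=(V(B)\cap Z)\ \cup\bigcup_{j:\,B_j=B}X'_j.$$
By (a), (b) and (S2), every edge of $F'$ has both ends in some set $B'$.

*Step 1: every cycle of $F'$ lies within one set $B'$.*

Let $\mathcal I$ be the bipartite graph that joins a vertex $v$ of $F'$ to a block $B$ of $F$ when $v\in B'$. It arises from the vertex–block incidence forest of $F$ by deleting the leaves $V(F)\setminus Z$ and attaching the vertices of $V(F')\setminus Z$ as new leaves. So $\mathcal I$ is a forest.

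Given a cycle $K$ of $F'$, assign to each of its edges a block $B$ such that $B'$ contains both ends. Suppose that the two edges at some vertex $v$ of $K$ receive different blocks. Then the path $K-v$ yields a walk between these blocks in $\mathcal I-v$. Both blocks are adjacent to $v$, so $\mathcal I$ has a cycle, a contradiction. Thus all edges of $K$ receive the same block.

Now let $K$ be a cycle of $F'$ through a terminal $t$, and choose $B$ with $V(K)\subseteq B'$. Then $B$ contains a terminal. This is clear if $t\in Z$, and follows from (c) otherwise. Hence every $j$ with $B_j=B$ is stable.

*Step 2: for $R\subseteq Z$, every proper 2-colouring of $B-R$ yields a proper 2-colouring of $F'[B']-R$ that agrees with it on $Z$.*

Each component of $F-Z$ inside $B$ is connected and avoids $R$. So the colouring gives one colour to its side $X_j$ and the other colour to $X_{\bar j}$. Give $X'_j$ and $X'_{\bar j}$ these respective colours, and keep the colours on $Z$.

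Edges inside $Z$ are edges of $B-R$, so they are properly coloured. Edges with no end in $Z$ are properly coloured by (a). If $z\in (V(B)\cap Z)\setminus R$ has a neighbour in $X'_j$, then by (b) it has a neighbour in $X_j$. So its colour differs from that of $X'_j$.

*Step 3: $K$ is not forbidden.*

In mode **odd**, $B$ is bipartite, either by Lemma 5 or because it has at most two vertices. By Step 2 with $R=\emptyset$, the graph $F'[B']$ is bipartite. So $K$ is even.

In the other modes, (c) gives $t\in Z$, and Lemma 8 gives $N_F[t]\subseteq Z$. Thus $t$ belongs to no $A_j$, and by (b) all its neighbours in $F'$ lie in $Z$. Therefore $t$ and its two neighbours $x,y$ on $K$ belong to $B$. In particular, $B$ is 2-connected.

In mode **all**, this contradicts the feasibility of $F$. In mode **even**, Lemma 5 gives a proper 2-colouring of $B-t$ in which $x$ and $y$ have different colours. By Step 2 with $R=\{t\}$, the path $K-t$ has odd length. So $K$ is odd. ∎

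### 4.4 Passing from $\Delta$ to $\Gamma$ loses nothing

For $v\in V_j$, fix a neighbour $d(v)\in D_{\bar j}$, which exists by (C1). By (C1) and (S1),
$$\{v,d(v)\}\text{ is anticomplete to }D_\ell\text{ for every }\ell\notin\{j,\bar j\}.\tag{1}$$

**Lemma 10.** *For every stable $j$, the graph $G[V_j]$ is a cograph. Moreover, the maximum weight of an independent set is the same in $\Gamma$ as in $\Delta$.*

*Proof.* Let $j$ be stable with $V_j\ne\emptyset$. The set $D_j$ is independent and has at least $s$ vertices by (C4). It is anticomplete to $V_j$ by (C1), since $\bar j\neq j$. So $G[V_j]$ is $P_4$-free.

Let $L$ be the vertex set of a component of $G[V_j]=\Delta[V_j]$. We show that $L$ is a *module* of $\Delta$, meaning that every vertex $x\in V(\Delta)\setminus L$ is complete or anticomplete to $L$ in $\Delta$.

If $x\in V_j\cup V_{\bar j}$, then $x$ has no $\Delta$-neighbour in $L$. So let $x\in V_k$ with $k\notin\{j,\bar j\}$. Adjacency between $x$ and $L$ is then the same in $\Delta$ as in $G$.

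Suppose that $x$ has both a neighbour and a non-neighbour in $L$. As $L$ is connected, it contains an edge $uu'$ with $xu\in E$ and $xu'\notin E$. By (C1), $d(x)$ has no neighbour in $V_j$. So $d(x),x,u,u'$ is an induced path. This path is anticomplete to $D_j$, by (1) applied to $x$ and by the first paragraph. We obtain an induced $sP_1+P_4$, a contradiction. Thus $L$ is a module.

Now let $Y$ be independent in $\Delta$. If $Y$ meets $L$, then no vertex of $Y\setminus L$ has a $\Delta$-neighbour in $L$. The set $W_j\cap L$ is a maximum-weight independent set of $G[L]$. So replacing $Y\cap L$ by $W_j\cap L$ preserves independence and does not decrease the weight.

Do this successively for every stable $j$ and every component $L$ met by $Y$. The result is an independent set of $\Gamma$ of weight at least $w(Y)$. The reverse inequality holds because $\Gamma$ is an induced subgraph of $\Delta$. ∎

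So the scheme survives step 1 of the algorithm.

If $U$ is a vertex cover of $\Gamma$, then $V(\Gamma)\setminus U$ is independent in $\Delta$. By Lemma 9, $S_0\cup U$ is a transversal. This proves (i), and shows that $w(S_0)+\tau_w(\Gamma)\ge\mathrm{OPT}$.

By (S4) and Lemma 10, $\Gamma$ has an independent set of weight at least $w(Y^*)$. Hence
$$w(S_0)+\tau_w(\Gamma)\le w(V)-w(Z\cup D\cup Y^*)=\mathrm{OPT},$$
which proves (ii).

### 4.5 Colouring $\Gamma$

**Lemma 11.** *Either $\Gamma$ is bipartite, or at most $s$ of the sets $W_j$ are nonempty and $\tau_w(\Gamma)\le3(s-1)w_{\max}$.*

*Proof.* Every edge $uv$ of $\Gamma$ has $u\in W_j$ and $v\in W_k$ for some $j,k$ with $k\notin\{j,\bar j\}$. By (1),
$$P_{uv}=d(u),u,v,d(v)\ \text{ is an induced path anticomplete to }D_\ell\text{ for all }\ell\notin\{j,\bar j,k,\bar k\}.\tag{2}$$

*Case 1: some stable index $\ell$ has $|D_\ell|\ge s$.*

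Since $D_\ell$ is independent, no path $P_{uv}$ is anticomplete to it. By (2), every edge of $\Gamma$ has an end in $W_\ell\cup W_{\bar\ell}$. This set is independent in $\Gamma$, so $\Gamma$ is bipartite.

*Case 2: every stable index $\ell$ has $|D_\ell|<s$.*

By (C4) and (S3), $V_\ell=\emptyset$ and $X_\ell=D_\ell$ for every stable $\ell$. Thus $\Gamma=\Delta$, and $\Gamma$ contains no terminal by (C3).

We may assume that $\Gamma$ has an edge $uv$. Then $u\in W_j$ and $v\in W_k$ for distinct free indices $j,k$. Let $f\ge2$ be the number of free indices, and put $T_F=T\cap V(F)$. Recall that $T_F\ne\emptyset$.

For a free index $i$, the block $B_i$ has no terminal. By (S2), $T_F$ is therefore disjoint from $X_i\cup A_i$ and anticomplete to $X_i$. In particular, $T_F$ is anticomplete to $\{d(u),d(v)\}$.

The set $T_F$ is also anticomplete to $\{u,v\}$. For a terminal in $Z$, this follows from (C2). Every other terminal of $F$ lies in $X_\ell=D_\ell$ for a stable $\ell$, and then (2) applies.

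Take a maximum independent set of $G[T_F]$. Add one vertex of $D_i$ for each free index $i\notin\{j,k\}$. These sets $D_i$ are nonempty because they dominate components of $F-Z$. By (S1), (2) and the preceding two paragraphs, the resulting set is independent and anticomplete to $P_{uv}$. Hence
$$\alpha(G[T_F])+f-2\le s-1.\tag{3}$$
As $T_F\ne\emptyset$, this gives $f\le s$. So at most $s$ of the sets $W_i$ are nonempty.

As $f\ge2$, inequality (3) also gives $\alpha(G[T_F])\le s-1$. The graph $G[T_F]$ is feasible and consists of terminals, so it is 3-colourable. Thus $|T_F|\le3(s-1)$.

Let $S^*=V\setminus V(F)$. Since $T$ is a transversal, $w(S^*)\le w(T)$, and so
$$w(S^*\setminus T)\le w(T\setminus S^*)=w(T_F)\le3(s-1)w_{\max}.$$
By (S4), $V(\Gamma)\setminus Y^*$ is a vertex cover of $\Gamma$. It is contained in $S^*\setminus T$, which gives the bound on $\tau_w(\Gamma)$. ∎

By Lemma 11, the scheme survives step 3 of the algorithm and its pair satisfies (iii). This completes the proof of Theorem 4. ∎

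### 4.6 Algorithmic consequences

**Corollary 12.** *Let $s\ge2$. On $(sP_1+P_4)$-free graphs, the weighted problem has:*

*(a) a $(2-2/s)$-approximation running in time $n^{O(s)}$, which is exact for $s=2$;*

*(b) an exact algorithm running in time $2^{3s\rho}n^{O(s)}$, if the weights are positive and $\rho=w_{\max}/w_{\min}$.*

*Proof.* For each pair $(S_0,\Gamma)$ from Theorem 4, compute a vertex cover $U$ of $\Gamma$ as described below. Among the sets $S_0\cup U$ that are transversals, return one of minimum weight.

For (a), use Fact B. A pair satisfying (i) and (ii) gives a transversal of weight at most
$$w(S_0)+(2-2/s)\tau_w(\Gamma)\le(2-2/s)\,\mathrm{OPT}.$$

For (b), compute an optimal cover if $\Gamma$ is bipartite. Otherwise, compute a lightest cover among those with at most $3s\rho$ vertices, and skip the pair if there is none. Branching on the two ends of an uncovered edge does this in time $2^{3s\rho}n^{O(1)}$. For a non-bipartite $\Gamma$ satisfying (iii), an optimal cover has at most $3s\,w_{\max}/w_{\min}=3s\rho$ vertices. So a pair satisfying (i)–(iii) yields an optimal transversal. ∎

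## 5. Lower bounds and proofs of Theorems 1–3

Let $\tau(Q)$ be the minimum size of a vertex cover of a graph $Q$. An instance *represents* $Q$ if its optimum is $\tau(Q)$ and every transversal $S$ can be converted in polynomial time into a vertex cover of $Q$ of size at most $w(S)$. A reduction that produces such instances preserves both NP-hardness and approximation ratios.

The next lemma covers all three modes at once. Hardness on split graphs was shown in [13] for all cycles and in [2] for odd cycles. Part (b) is a small modification of the construction in [4], which is also used in [1].

**Lemma 13.** *The following can be constructed in polynomial time.*

*(a) From any graph $Q$, an unweighted $2P_2$-free instance representing $Q$.*

*(b) From any graph $Q$ with $N\geq 1$ vertices and a proper $s$-colouring, an $(s+2)P_1$-free instance representing $Q$, with $N+2s+1$ vertices and weights in $\{1,N\}$.*

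*Proof.* (a) Make $V(Q)$ a clique. For each edge $e=uv$ of $Q$, add two terminals $t_e,t'_e$, each adjacent exactly to $u$ and $v$. The result is a split graph, so it is $2P_2$-free.

After deleting a vertex cover of $Q$, every terminal has degree at most one. So vertex covers of $Q$ are transversals.

Conversely, $\{u,v,t_e,t'_e\}$ contains both a triangle and a 4-cycle through $t_e$. Every transversal therefore meets this set. Replacing each chosen terminal by an end of its edge gives a vertex cover that is no larger.

(b) Let $Q_1,\dots,Q_s$ be the colour classes. Keep the edges of $Q$. For each $i$, add vertices $r_i,d_i$ and make $Q_i\cup\{r_i,d_i\}$ a clique. Add a single terminal $t$, adjacent exactly to $r_1,\dots,r_s$. The vertices of $Q$ get weight $1$ and the new vertices get weight $N$. The graph is covered by $s+1$ cliques, so it is $(s+2)P_1$-free.

After deleting a vertex cover of $Q$, the $s$ cliques are pairwise anticomplete, and $t$ has one neighbour in each. So $t$ lies on no cycle.

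Conversely, let $S$ be a transversal. If $w(S)\ge N$, return the cover $V(Q)$. Otherwise $S\subseteq V(Q)$. An uncovered edge $xy$ of $Q$, with $x\in Q_i$ and $y\in Q_j$, would leave both the 5-cycle $t\,r_i\,x\,y\,r_j$ and the 6-cycle $t\,r_i\,d_i\,x\,y\,r_j$. So $S$ is a vertex cover. ∎

We also need two standard facts about Vertex Cover.

First, subdividing every edge of $Q$ twice increases $\tau$ by exactly $|E(Q)|$ [14]. The resulting graph has an explicit 3-colouring: use one colour on the original vertices and the other two on each subdivided edge. Thus Vertex Cover is NP-complete on graphs given with a 3-colouring. Under ETH, Vertex Cover has no $2^{o(|V(Q)|+|E(Q)|)}$-time algorithm [15, Chapter 14]. So it has no $2^{o(N)}$-time algorithm on 3-coloured graphs with $N$ vertices.

The second fact is the following, which we prove for completeness.

**Lemma 14.** *For $s\ge3$, every constant ratio $\gamma<2-2/s$ is VC-hard for Vertex Cover on graphs given with a proper $s$-colouring.*

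*Proof.* Given $Q$, let $Q'$ have vertex set $V(Q)\times\{1,\dots,s\}$. Join $(u,i)$ to $(v,j)$ when $uv\in E(Q)$ and $i\ne j$. The second coordinate is a proper $s$-colouring, and $\tau(Q')\le s\,\tau(Q)$.

Given a vertex cover $U'$ of $Q'$, let $U$ consist of the vertices of $Q$ that have at least $s-1$ copies in $U'$. Suppose adjacent vertices $u,v$ both lie outside $U$. Each has two copies outside $U'$, so some edge $(u,i)(v,j)$ with $i\ne j$ is uncovered, a contradiction.

Thus $U$ is a vertex cover of $Q$, and $|U|\le|U'|/(s-1)$. A $\gamma$-approximation for $Q'$ therefore gives ratio $\gamma s/(s-1)<2$ for $Q$. ∎

Finally, a $2P_2$-free linear forest $H$ has at most one component with an edge, and such a component is $P_2$, $P_3$ or $P_4$. Each of $2P_1$, $P_1+P_2$ and $P_3$ is an induced subgraph of $P_4$. It follows that
$$H\subseteq_i sP_1+P_4\quad\text{for }s=\max\{2,\alpha(H)-2\}.\tag{4}$$

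**Proof of Theorem 1.** The polynomial cases follow from Corollary 12: use (a) with $s=2$ for the weighted problem, and (b) with $\rho=1$ for the unweighted problem.

If $H$ is not a linear forest, the problem is NP-complete on $H$-free graphs already for $T=V$ and $w\equiv1$. This is proved in [16] for odd cycles, in [8] for even cycles, and in [14, 17] for all cycles. If $2P_2\subseteq_i H$, the unweighted problem is NP-complete by Lemma 13(a). Every other $H$ satisfies (4). This proves (b).

For (a), it remains to consider a $2P_2$-free linear forest $H\not\subseteq_i2P_1+P_4$. By (4), $\alpha(H)\ge5$, so every $5P_1$-free graph is $H$-free. Lemma 13(b) with $s=3$ gives NP-completeness. ∎

**Proof of Theorem 2.** For (a), statement (4) shows that $s\geq 3$ and that $H$-free graphs are $(sP_1+P_4)$-free. So Corollary 12(a) gives the algorithm. Since $\alpha(H)=s+2$, every $(s+2)P_1$-free graph is $H$-free. So Lemmas 13(b) and 14 give the lower bound. Part (b) follows from Lemma 13(a). ∎

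**Proof of Theorem 3.** The algorithm is Corollary 12(b).

For $s=3$, Lemma 13(b) produces $(3P_1+P_4)$-free instances with $N+7$ vertices and $\rho=N$. A $2^{o(\rho)}n^{O(1)}$-time algorithm would therefore solve Vertex Cover on 3-coloured graphs in time $2^{o(N)}$, contradicting ETH.

For the last statement, consider a graph $Q$ whose vertex set is partitioned into $s$ cliques. Under ETH, one cannot decide whether $\alpha(Q)=s$ in time $f(s)|V(Q)|^{o(s)}$ [15, Chapter 14].

Let $c=3$ in mode **even** and $c=2$ otherwise. Replace each vertex of $Q$ by a clique of $c$ copies, and make copies of adjacent vertices adjacent. Let all vertices be terminals of weight $1$. The new graph has independence number $\alpha(Q)\le s$, so it is $(sP_1+P_4)$-free.

An independent set of size $s$ in $Q$ yields a feasible subgraph $sK_c$ with $cs$ vertices. Conversely, every feasible subgraph is $c$-colourable, so one with at least $cs$ vertices contains an independent set of size $s$. An $f(s)n^{o(s)}$-time algorithm would thus contradict ETH. ∎
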